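\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Scattering matrices via wave packets]{A wave packet approach to scattering matrices for critically long-range perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Nakamura's theorem that the scattering matrix of a Schr\"odinger-type operator with a perturbation of order $\jap{x}^{-1}$ is a pseudodifferential operator with an explicit principal symbol. The symbol is read off from the motion of one wave packet, translated to a large impact parameter. Microlocal resolvent estimates are not used, and for almost every energy no resolvent estimate is needed at all.
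\end{abstract}

\section{Introduction}\label{sec-intro}

This note is concerned with the scattering matrix $S(\lambda)$ of
\[
H=H_0+V\quad\text{on }L^2(\re^d),\qquad d\geq2,
\]
when $V$ decays at the Coulomb rate. We state the result first for $H_0=-\frac12\triangle$ and a potential. The version for pseudodifferential $H_0$ and $V$, which has the same proof, is given in Section~\ref{sec-setting} together with the definition of $S(\lambda)$.

\begin{ass}\label{ass-A}
$V$ is smooth and real-valued, and $\pa_x^\alpha V(x)=O(\jap{x}^{-1-|\alpha|})$ for every multi-index $\alpha$, where $\jap{x}=(1+|x|^2)^{1/2}$.
\end{ass}

Our aim is a simpler proof of the following theorem \cite[Theorem~1.1]{N2020}.

\begin{thm}\label{thm-potential}
Let $V$ satisfy Assumption~\ref{ass-A} and let $\lambda>0$. Then $S(\lambda)$ is a pseudodifferential operator on $S^{d-1}$. For every $\delta>0$, its symbol belongs to $S^\delta_{1,0}(T^*S^{d-1})$ and agrees modulo $S^{-1+\delta}_{1,0}(T^*S^{d-1})$ with
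\[
s_0(\lambda,x,\omega)=\exp\biggl(-i\int_{-\infty}^\infty\bigl(V(x+t\sqrt{2\lambda}\,\omega)-V(t\sqrt{2\lambda}\,\omega)\bigr)dt\biggr),
\]
where $\omega\in S^{d-1}$ and $x\in\omega^\perp\simeq T^*_\omega S^{d-1}$.
\end{thm}

\begin{rem}
Here $x$ is the impact parameter. It is dual to the momentum $\xi=\sqrt{2\lambda}\,\omega$ and is quantized as $-D_\xi$. This fixes the identification of $\omega^\perp$ with the cotangent space.
\end{rem}

\begin{rem}
The idea of the proof is as follows. The symbol of an operator is its response to the plane waves $e^{-iy\cdot\xi}\chi(\xi)$. In $x$-space such a function is a fixed wave packet translated by $y$. If $y$ is transversal to the velocity, the packet stays at distance about $|y|+|t|$ from the origin at all times $t$. A finite Picard iteration then describes its whole history up to an error $O(|y|^{-N})$, and Duhamel's formula gives its image under $S$ with the same accuracy. Estimates in $L^2$ are enough, because derivatives can be recovered by interpolation.
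\end{rem}

For potentials, the result goes back to Yafaev \cite{Y1998}; see also Weder--Yafaev \cite[Theorem~3.1]{WY}. Nakamura's proof \cite{N2020} follows his short-range paper \cite{N2016} and has four steps. The Isozaki--Kitada modifiers \cite{IK1,IK2} are constructed to infinite order. They are inserted into a stationary formula for $S(\lambda)$. The term containing the resolvent is shown to be smoothing by microlocal resolvent estimates \cite{N2017}. The other term is computed by restricting a pseudodifferential operator to the energy surface. None of these steps occurs below. From spectral theory we quote only the ordinary limiting absorption principle and the absence of positive eigenvalues, and they serve only to pass from almost every energy to every energy.

Several ideas that we use come from earlier work. The closest time-dependent argument we know is that of Ito--Nakamura \cite{IN}. They treat short-range models on scattering manifolds at large angular momentum, by an Egorov theorem and a Beals-type characterization. Melrose--Zworski \cite{MZ} and Vasy \cite{Va} obtain the scattering matrix from global approximate solutions of the stationary equation. Testing the scattering operator on translated wave packets is familiar from the high-velocity method of Enss--Weder \cite{EW}. The modified dynamics is Dollard's \cite{Do}; see also \cite{DG}. Lemma~\ref{lem-expansion} is a form of the classical expansion of a pseudodifferential operator on an oscillating function, and the interpolation in Appendix~\ref{app-test} is the device of \cite[Proposition~18.1.4]{Ho}. We prove both in the form needed.

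The general statement is Theorem~\ref{thm-general}. The wave packets are constructed in Section~\ref{sec-packets}, and the theorems are proved in Section~\ref{sec-symbol}. Appendix~\ref{app-test} contains an elementary test for an operator to be pseudodifferential.

Throughout, $\F$ is the unitary Fourier transform and $\Op(q)$ is the Weyl quantization of $q$. With $g=dx^2/\jap{x}^2+d\xi^2$, the class $S(m,g)$ consists of the functions with $|\pa_x^\alpha\pa_\xi^\beta q|\leq C_{\alpha\beta}\,m\jap{x}^{-|\alpha|}$. For $\xi$ in a compact set we write $S^\mu_{1,0}$ for the case $m=\jap{x}^\mu$, and $S^{\mu+0}=\bigcap_{\delta>0}S^{\mu+\delta}_{1,0}$. Inner products are linear in the second entry. Two facts of symbol calculus are used:
\begin{itemize}
\item If $q\in S(\jap{x}^\mu\jap{\xi}^\nu,g)$, then $\Op(q)$ is the left quantization $q_1(x,D_x)$ of a symbol with $q_1-q\in S(\jap{x}^{\mu-1}\jap{\xi}^\nu,g)$; see \cite[Theorem~18.5.10]{Ho}.
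\item Under a change of coordinates, a symbol in $S^\mu_{1,0}$ transforms as a function on the cotangent bundle modulo $S^{\mu-1}_{1,0}$; see \cite[Theorem~18.1.17]{Ho}.
\end{itemize}

\section{Scattering matrix for Schr\"odinger-type operators}\label{sec-setting}

We work under the hypotheses of \cite[Section~2]{N2020}. Let $H_0=p_0(D_x)$, and let $v=\pa_\xi p_0$ be the velocity.

\begin{ass}\label{ass-B}
The function $p_0$ is smooth and real. For some $\nu,c_0,c_1>0$ it satisfies $\pa_\xi^\alpha p_0=O(\jap{\xi}^{\nu-|\alpha|})$ for all $\alpha$, and $p_0\geq c_0\jap{\xi}^\nu-c_1$. Moreover, $I$ is a bounded open interval such that $v\neq0$ on $\Omega=p_0^{-1}(I)$.
\end{ass}

\begin{ass}\label{ass-C}
The perturbation is $\Op(V)$, with a real symbol $V\in S(\jap{x}^{-1}\jap{\xi}^\nu,g)$.
\end{ass}

\begin{ass}\label{ass-D}
$H_0+\Op(V)$, defined on $H^\nu(\re^d)$, has a self-adjoint closure $H$.
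\end{ass}

For $\xi\in\Omega$ we put
\begin{gather*}
\theta(t,x,\xi)=\int_0^tV(x+\tau v(\xi),\xi)\,d\tau,\\
\psi_\pm(x,\xi)=\lim_{t\to\pm\infty}\bigl(\theta(t,x,\xi)-\theta(t,0,\xi)\bigr),\qquad s_0=e^{-i(\psi_+-\psi_-)}.
\end{gather*}
The limits exist because $\pa_xV=O(\jap{x}^{-2})$. Since $V$ decays, a shift of the integration variable gives
\begin{equation}\label{eq-shift}
\psi_\pm(x+tv(\xi),\xi)=\psi_\pm(x,\xi)-\theta(t,x,\xi).
\end{equation}
Let $\Sigma_\lambda=p_0^{-1}(\{\lambda\})$, a compact hypersurface for $\lambda\in I$. By \eqref{eq-shift}, $s_0$ is constant along $v(\xi)$, so it is a function on $T^*_\xi\Sigma_\lambda=\re^d/\re v(\xi)$.

We let the wave operators act on functions of $\xi$:
\begin{equation}\label{eq-wave}
W_\pm f=\lim_{t\to\pm\infty}e^{itH}\F^*\bigl(e^{-itp_0-i\theta(t,0,\cdot)}f\bigr),\qquad f\in L^2(\Omega).
\end{equation}
Lemma~\ref{lem-wave} shows that these limits exist, and that they coincide with the wave operators defined in \cite{N2020} by time-independent modifiers. They are isometries. Since $\theta(t+\tau,0,\xi)-\theta(t,0,\xi)\to0$ as $t\to\pm\infty$, they satisfy $e^{i\tau H}W_\pm=W_\pm e^{i\tau p_0}$. Hence the contraction $S=W_+^*W_-$ commutes with $p_0$, and
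\[
S=\int_I^\oplus S(\lambda)\,d\lambda\quad\text{on}\quad L^2(\Omega)=\int_I^\oplus L^2(\Sigma_\lambda)\,d\lambda.
\]
Here $\Sigma_\lambda$ carries $|v|^{-1}$ times its surface measure. We write $(\cdot,\cdot)_\lambda$ and $\norm{\cdot}_\lambda$ for the inner product and the norm of $L^2(\Sigma_\lambda)$.

This defines $S(\lambda)$ for almost every $\lambda$. At an individual energy, $S(\lambda)$ means the \emph{weakly continuous version}, for which $(h,S(\lambda)f)_\lambda$ is continuous in $\lambda$ for all $f,h\in C_0^\infty(\Omega)$. There is at most one such version. We say that the \emph{limiting absorption principle} holds on an open set $I_0\subset I$ if
\begin{equation}\label{eq-LAP}
z\mapsto\jap{x}^{-3/4}(H-z)^{-1}\jap{x}^{-3/4},\qquad\operatorname{Im}z>0,
\end{equation}
extends to $I_0$ continuously in operator norm.

\begin{thm}\label{thm-general}
Suppose Assumptions~\ref{ass-B}, \ref{ass-C} and \ref{ass-D}.

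\textup{(i)} For almost every $\lambda\in I$, $S(\lambda)$ is a pseudodifferential operator on $\Sigma_\lambda$. Its symbol $s$ satisfies $s-s_0\in S^{-1+0}$, and in local coordinates
\begin{equation}\label{eq-log}
|\pa_x^\alpha\pa_\xi^\beta s(\lambda,x,\xi)|\leq C_{\alpha\beta}\jap{x}^{-|\alpha|}\jap{\log\jap{x}}^{|\beta|}.
\end{equation}

\textup{(ii)} If the limiting absorption principle holds on $I_0$, then $S(\lambda)$ has a weakly continuous version on $I_0$, and the conclusion of \textup{(i)} holds for every $\lambda\in I_0$.
\end{thm}

\begin{rem}\label{rem-LAP}
If $\mathcal D(H)=H^\nu(\re^d)$, for instance if $p_0+V$ is elliptic, then $I_0=I\setminus\sigma_{\mathrm p}(H)$ is open and the limiting absorption principle holds on it. This is the standard result of Mourre theory, valid for any exponent greater than $1/2$ in \eqref{eq-LAP}; see \cite[Chapter~7]{ABG} and \cite[Section~2]{N2016}. A conjugate operator is $A=\Op(\zeta(\xi)\,x\cdot v(\xi))$, where $\zeta\in C_0^\infty(\Omega)$ equals $1$ near $\Sigma_\lambda$. Indeed, the iterated commutators of $H$ with $A$ are bounded, while $i[H,A]-(\zeta|v|^2)(D_x)$ and $(H+i)^{-1}-(H_0+i)^{-1}$ are compact.

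We do not claim that essential self-adjointness alone implies the limiting absorption principle. The proof of \cite[Theorem~2.1]{N2020} also needs the boundary value of the resolvent at $\lambda$, so (ii) covers every energy to which that proof applies. Part (i) needs nothing beyond Assumptions~\ref{ass-B}--\ref{ass-D}.
\end{rem}

\section{Wave packets with large impact parameter}\label{sec-packets}

A \emph{patch} is a closed ball $K\subset\Omega$ together with a linear hyperplane $\Pi\subset\re^d$ such that $v(\xi)\notin\Pi$ for all $\xi\in K$. Every point of $\Omega$ is the center of such a ball. We fix a patch, and for $t\in\re$, $y\in\Pi$, $\xi\in K$ we write
\[
e_y(\xi)=e^{-iy\cdot\xi},\qquad X=y+tv(\xi),\qquad\rho=(1+|y|^2+t^2)^{1/2}.
\]
Constants are independent of $t,y,\xi$. By transversality, $C^{-1}\rho\leq\jap{X}\leq C\rho$. A $\xi$-derivative of $X$ is $O(\rho)$, so the chain rule gives
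\begin{equation}\label{eq-chain}
\bigl|\pa_y^\alpha\pa_\xi^\beta[q(X,\xi)]\bigr|\leq C_{\alpha\beta}\,\rho^{\mu-|\alpha|}\qquad\text{for }q\in S(\jap{x}^\mu\jap{\xi}^\nu,g).
\end{equation}
For an amplitude $a(x,\xi)$ supported in $\xi\in K$, let
\[
U[a](x)=(2\pi)^{-d/2}\int e^{i(x-y)\cdot\xi-itp_0(\xi)}a(x,\xi)\,d\xi.
\]
The $\xi$-gradient of the phase is $x-X$. For $\varphi\in C_0^\infty(K)$ we have $U[\varphi]=e^{-itH_0}\F^*(e_y\varphi)$. Plancherel's theorem gives $\norm{U[\varphi]}\leq C\norm{\varphi}_{C^0}$ and $\norm{\jap{x}U[\varphi]}\leq C\rho\norm{\varphi}_{C^1}$. By H\"older's inequality,
\begin{equation}\label{eq-weight}
\norm{\jap{x}^{3/4}U[\varphi]}\leq C\rho^{3/4}\norm{\varphi}_{C^1}.
\end{equation}

\begin{lem}\label{lem-expansion}
Let $q\in S(\jap{x}^\mu\jap{\xi}^\nu,g)$ and $N\geq0$. There are an integer $k$ and a differential operator $L$ in $\xi$, with smooth coefficients $l(t,y,\xi)$ satisfying $|\pa_y^\alpha\pa_\xi^\beta l|\leq C_{\alpha\beta}\rho^{\mu-1-|\alpha|}$, such that
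\[
\bigl\|\jap{x}\bigl(\Op(q)U[\varphi]-U[q(X,\xi)\varphi+L\varphi]\bigr)\bigr\|\leq C\rho^{-N}\norm{\varphi}_{C^k},\qquad\varphi\in C_0^\infty(K).
\]
\end{lem}

\begin{proof}
Let $q_1$ be the left symbol of $\Op(q)$, so that $\Op(q)U[\varphi]=U[q_1\varphi]$. Put $a=\kappa((x-X)/\rho)\,q_1\varphi$, where $\kappa\in C_0^\infty(\re^d)$ equals $1$ near $0$. We take $\supp\kappa$ so small that $\jap{x}$ is comparable to $\rho$ on $\supp a$. Then
\begin{equation}\label{eq-amplitude}
|\pa_x^\alpha\pa_\xi^\beta a|\leq C_{\alpha\beta}\,\rho^{\mu-|\alpha|}\norm{\varphi}_{C^{|\beta|}}\quad\text{for all }x.
\end{equation}
On the support of $q_1\varphi-a$ we have $|x-X|\geq c(\rho+|x|)$, and the $\xi$-derivatives of the cut-off are bounded. Integrating by parts $k$ times with $|x-X|^{-2}(x-X)\cdot D_\xi$, we get
\[
|U[q_1\varphi-a](x)|\leq C\jap{x}^\mu(\rho+|x|)^{-k}\norm{\varphi}_{C^k}.
\]
For large $k$ this is an admissible error.

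Next, Taylor's formula at $x=X$ and one integration by parts give
\begin{gather*}
U[a]=U[a(X,\xi)]+U[Ta],\\
Ta=i\sum_{m=1}^d\pa_{\xi_m}\int_0^1(\pa_{x_m}a)(X+\tau(x-X),\xi)\,d\tau.
\end{gather*}
Iterating, $U[a]=\sum_{j<n}U[(T^ja)(X,\xi)]+U[T^na]$. By induction, $T^ja$ is a finite sum of integrals over $\tau\in[0,1]^j$ of terms
\begin{equation}\label{eq-terms}
t^h\,w(\tau,\xi)\,(\pa_x^\alpha\pa_\xi^\beta a)\bigl(X+\tau_1\cdots\tau_j(x-X),\xi\bigr),\qquad|\alpha|=j+h,
\end{equation}
with $w$ smooth and $|\beta|\leq j$. Indeed, a $\xi$-derivative falling on $X$ produces one factor $t$ and one more $x$-derivative of $a$. By \eqref{eq-amplitude},
\[
|\pa_\xi^\beta T^na|\leq C\rho^{\mu-n}\norm{\varphi}_{C^{n+|\beta|}}.
\]
Integrating by parts up to $d+1$ times against $e^{ix\cdot\xi}$, we obtain
\[
|U[T^na](x)|\leq C\jap{x}^{-d-1}\rho^{\mu-n+d+1}\norm{\varphi}_{C^{n+d+1}}.
\]
For large $n$ this is also admissible.

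It remains to set
\[
L\varphi=(q_1-q)(X,\xi)\varphi+\sum_{1\leq j<n}(T^ja)(X,\xi).
\]
The cut-off equals $1$ near $x=X$, so it does not appear in this expression. By \eqref{eq-terms} and \eqref{eq-chain}, $L$ is a differential operator with the stated bounds.
\end{proof}

We also need bounds for the phases. Integration of \eqref{eq-chain} in $t$ gives
\begin{equation}\label{eq-phase}
|\pa_y^\alpha\pa_\xi^\beta\theta(t,y,\xi)|\leq C_{\alpha\beta}
\begin{cases}\log(2\rho),&\alpha=0,\\ \jap{y}^{-|\alpha|},&\alpha\neq0.\end{cases}
\end{equation}
The functions $\psi_\pm(y,\xi)$ satisfy the same bounds with $\jap{y}$ in place of $\rho$. For $\alpha=0$, this holds because \eqref{eq-chain} and the mean value theorem bound each $\xi$-derivative of $V(X,\xi)-V(tv(\xi),\xi)$ by $C\min(\jap{t}^{-1},|y|\jap{t}^{-2})$. By the chain rule, $e^{i\psi_\pm}$, $e^{-i\psi_\pm}$ and $s_0$ satisfy \eqref{eq-log} on $\Pi\times K$. In particular they belong to $S^{+0}$.

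The next lemma is the core of the argument.

\begin{lem}\label{lem-packet}
Let $\chi\in C_0^\infty(K)$ and let $N\geq0$ be an integer. There is a symbol $\sigma_N(y,\xi)$, supported in $\xi\in\supp\chi$, with $\sigma_N-s_0\chi\in S^{-1+0}$, and there are $u_y\in C^1(\re;\mathcal S(\re^d))$, $y\in\Pi$, such that $r_y=(\pa_t+iH)u_y$ satisfies
\begin{equation}\label{eq-error}
\int_{-\infty}^\infty\norm{\jap{x}^{3/4}r_y(t)}\,dt\leq C_N\jap{y}^{-N}.
\end{equation}
Moreover, with $f_-=e_y\chi$ and $f_+=e_y\sigma_N$, the limits $W_\pm f_\pm$ exist and
\begin{equation}\label{eq-Duhamel}
W_\pm f_\pm=u_y(0)+\int_0^{\pm\infty}e^{itH}r_y(t)\,dt.
\end{equation}
The same statement holds with $f_+=e_y\chi$ and $f_-=e_y\sigma_N'$, where $\sigma_N'-\overline{s_0}\chi\in S^{-1+0}$.
\end{lem}

\begin{proof}
We look for $u_y(t)=U[e^{-i\theta}b]$, where $\theta=\theta(t,y,\xi)$ and $b=b(t,y,\xi)$. Apply Lemma~\ref{lem-expansion} with $q=V$, $\mu=-1$ and $N+2$ in place of $N$, and put $M=e^{i\theta}Le^{-i\theta}$. Since $\pa_t\theta=V(X,\xi)$, the leading term cancels:
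\begin{equation}\label{eq-reduced}
r_y=U\bigl[e^{-i\theta}(\pa_tb+iMb)\bigr]+R,\qquad\norm{\jap{x}R}\leq C\rho^{-N-2}\norm{e^{-i\theta}b}_{C^k}.
\end{equation}
Below, $\delta>0$ is arbitrary. By \eqref{eq-phase}, $M$ is a differential operator in $\xi$, and the derivatives $\pa_y^\alpha\pa_\xi^\beta$ of its coefficients are $O(\rho^{-2+\delta}\jap{y}^{-|\alpha|})$.

We solve $\pa_tb+iMb=0$ approximately by Picard iteration:
\[
b_0=e^{i\psi_-}\chi,\qquad b_{j+1}(t)=-i\int_{-\infty}^tM(\tau)b_j(\tau)\,d\tau,\qquad b=b_0+\dots+b_N.
\]
Each $b_j$ is supported in $\supp\chi$. Since $\int\rho^{-2+\delta}dt\leq C\jap{y}^{-1+\delta}$ for $\delta<1$, induction on $j$ gives
\begin{equation}\label{eq-bj}
\begin{aligned}
|\pa_y^\alpha\pa_\xi^\beta b_j|&\leq C\jap{y}^{-j-|\alpha|+\delta},\\
|\pa_y^\alpha\pa_\xi^\beta(Mb_j)|&\leq C\rho^{-2+\delta}\jap{y}^{-j-|\alpha|}.
\end{aligned}
\end{equation}
Now $\pa_tb+iMb=iMb_N$. Combining \eqref{eq-reduced} with \eqref{eq-weight}, \eqref{eq-phase} and \eqref{eq-bj}, we find
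\[
\norm{\jap{x}^{3/4}r_y(t)}\leq C\rho^{-5/4+\delta}\jap{y}^{-N}.
\]
Taking $\delta<1/4$ proves \eqref{eq-error}.

By \eqref{eq-bj}, $b$ has limits $b(\pm\infty)$ as $t\to\pm\infty$, with $b(-\infty)=b_0$ and $b(+\infty)-b_0\in S^{-1+0}$. Put $\sigma_N=e^{-i\psi_+}b(+\infty)$. Then $\sigma_N-s_0\chi\in S^{-1+0}$, and $f_\pm=e_ye^{-i\psi_\pm}b(\pm\infty)$. By the definition of $\psi_\pm$,
\[
\bigl\|u_y(t)-\F^*\bigl(e^{-itp_0-i\theta(t,0,\cdot)}f_\pm\bigr)\bigr\|\to0\qquad(t\to\pm\infty).
\]
Integrating $\frac{d}{dt}e^{itH}u_y=e^{itH}r_y$ now gives \eqref{eq-Duhamel}. For the last statement, start from $b_0=e^{i\psi_+}\chi$ and integrate from $+\infty$ in the iteration.
\end{proof}

We can now compare \eqref{eq-wave} with the definition in \cite{N2020}. There, on an open interval $I'\Subset I$, the wave operators are the strong limits of $e^{itH}J_\pm e^{-itH_0}$. The modifiers $J_\pm=\Op(\tilde a^\pm)$ are bounded, their symbols lie in $S(\jap{x}^{1/2},g)$, and
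\begin{equation}\label{eq-modifier}
(\tilde a^\pm-e^{i\psi_\pm})(tv(\xi),\xi)\to0\qquad(t\to\pm\infty)
\end{equation}
uniformly on $p_0^{-1}(I')$. We use no other property of them.

\begin{lem}\label{lem-wave}
The limits \eqref{eq-wave} exist. For any $J_\pm$ as above and $f\in L^2(p_0^{-1}(I'))$, we have $e^{itH}J_\pm e^{-itH_0}\F^*f\to W_\pm f$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
By density and a partition of unity, we may take $f\in C_0^\infty(K)$ for a patch, with $K\subset p_0^{-1}(I')$ for the second claim. Existence is Lemma~\ref{lem-packet} with $y=0$. Lemma~\ref{lem-expansion} with $y=0$ and $\mu=1/2$ gives
\[
J_\pm e^{-itH_0}\F^*f=U[\tilde a^\pm(tv(\xi),\xi)f]+O(|t|^{-1/2})\quad\text{in }L^2.
\]
By \eqref{eq-shift}, $\psi_\pm(tv(\xi),\xi)=-\theta(t,0,\xi)$, so the second claim follows from \eqref{eq-modifier}.
\end{proof}

\section{Symbol of the scattering matrix}\label{sec-symbol}

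Fix a locally finite partition of unity on $\Omega$ by real functions $\chi$, each supported in the interior of the ball of a patch. There are countably many $\chi$, and finitely many of them meet a given $\Sigma_\lambda$.

In the notation of Lemma~\ref{lem-packet}, put $w_y=\int_{-\infty}^\infty e^{itH}r_y(t)\,dt$. Subtracting the two identities \eqref{eq-Duhamel} and applying $W_+^*$, we obtain
\[
S(e_y\chi)-e_y\sigma_N=-W_+^*w_y.
\]
Let $E_\Delta(H)$ be the spectral projection of $H$ onto a Borel set $\Delta\subset I$. The intertwining property gives
\begin{equation}\label{eq-key}
\int_\Delta\norm{S(\lambda)(e_y\chi)-e_y\sigma_N}_\lambda^2\,d\lambda\leq\norm{E_\Delta(H)w_y}^2.
\end{equation}
The last statement of Lemma~\ref{lem-packet} gives the analogous inequality for $S(\lambda)^*$ and $\sigma_N'$.

We call $\lambda$ \emph{good} if, for all $\chi$ and $N$,
\begin{equation}\label{eq-good}
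\int_\Pi\jap{y}^{2N-d}\norm{S(\lambda)(e_y\chi)-e_y\sigma_N}_\lambda^2\,dy<\infty,
\end{equation}
and the same is true with $S(\lambda)^*$ and $\sigma_N'$ in place of $S(\lambda)$ and $\sigma_N$.

\begin{lem}\label{lem-good}
\textup{(i)} Almost every $\lambda\in I$ is good.

\textup{(ii)} If the limiting absorption principle holds on $I_0$, then $S(\lambda)$ has a weakly continuous version on $I_0$, and for this version every $\lambda\in I_0$ is good.
\end{lem}

\begin{proof}
We treat $S(\lambda)$; the argument for the adjoint is identical.

(i) By \eqref{eq-error}, $\norm{w_y}\leq C\jap{y}^{-N}$. Take $\Delta=I$ in \eqref{eq-key}, multiply by $\jap{y}^{2N-d}$ and integrate over $\Pi$. The result is finite because $\dim\Pi=d-1$. Fubini's theorem gives \eqref{eq-good} for almost every $\lambda$, and there are only countably many pairs $(\chi,N)$.

(ii) Let $G(\lambda)$ be $\pi^{-1}$ times the imaginary part of the boundary value of \eqref{eq-LAP}. Consider vectors of the form
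\[
w=u+\int e^{itH}r(t)\,dt,\qquad\jap{x}^{3/4}u\in L^2,\quad\jap{x}^{3/4}r\in L^1(\re;L^2).
\]
To such a representation we associate the continuous $L^2$-valued function
\[
\tilde w(\lambda)=\jap{x}^{3/4}\Bigl(u+\int e^{it\lambda}r(t)\,dt\Bigr).
\]
For two such vectors and $\Delta\Subset I_0$, Stone's formula and Fubini's theorem give
\begin{equation}\label{eq-Stone}
(w_1,E_\Delta(H)w_2)=\int_\Delta(\tilde w_1(\lambda),G(\lambda)\tilde w_2(\lambda))\,d\lambda.
\end{equation}

Let $f,h\in C_0^\infty(\Omega)$. By \eqref{eq-Duhamel} with $y=0$ and the partition of unity, $W_-f$ and $W_+h$ have the above form. Since
\[
\int_\Delta(h,S(\lambda)f)_\lambda\,d\lambda=(W_+h,E_\Delta(H)W_-f),
\]
\eqref{eq-Stone} shows that $(h,S(\lambda)f)_\lambda$ agrees almost everywhere on $I_0$ with a continuous function $B_\lambda(h,f)$. By continuity, $B_\lambda$ is sesquilinear and $|B_\lambda(h,f)|\leq\norm{h}_\lambda\norm{f}_\lambda$ for every $\lambda\in I_0$. Thus $B_\lambda$ defines a contraction on $L^2(\Sigma_\lambda)$. Testing on a countable dense family shows that it equals $S(\lambda)$ for almost every $\lambda$. This is the weakly continuous version.

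Finally, \eqref{eq-Stone} and \eqref{eq-error} give $\norm{E_\Delta(H)w_y}^2\leq C|\Delta|\jap{y}^{-2N}$ for $\Delta$ in a fixed compact subset of $I_0$. By \eqref{eq-key}, for each $y$,
\[
\norm{S(\lambda)(e_y\chi)-e_y\sigma_N}_\lambda\leq C\jap{y}^{-N}
\]
for almost every $\lambda\in I_0$, with $C$ locally uniform in $\lambda$. Weak continuity extends this bound to every $\lambda\in I_0$, and \eqref{eq-good} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
By Lemma~\ref{lem-good}, it suffices to consider a good $\lambda$. Lemma~\ref{lem-test} below shows that each $S(\lambda)\chi$ is a pseudodifferential operator, with a symbol $s_\chi$ in the chart of its patch. Given $\alpha$ and $\beta$, it also shows that
\[
\pa_y^\alpha\pa_\xi^\beta(s_\chi-\sigma_N)=O(\jap{y}^{-1-|\alpha|})
\]
for large $N$. Since $\sigma_N-s_0\chi\in S^{-1+0}$ for every $N$, we get $s_\chi-s_0\chi\in S^{-1+0}$. Summing over $\chi$, we conclude that $S(\lambda)$ is pseudodifferential and that $s-s_0\in S^{-1+0}$ in any chart. The estimate \eqref{eq-log} holds for $s_0$, as noted after \eqref{eq-phase}, and it is preserved by coordinate changes. It also holds for every element of $S^{-1+0}$, and hence for $s$.
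\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-potential}]
Take $p_0=|\xi|^2/2$, $\nu=2$, and $I\Subset(0,\infty)$ containing $\lambda$. Then $\mathcal D(H)=H^2(\re^d)$. Since $V$ and $x\cdot\pa_xV$ vanish at infinity, $H$ has no positive eigenvalues \cite[Theorem~XIII.58]{RS}. By Remark~\ref{rem-LAP}, Theorem~\ref{thm-general}(ii) applies with $I_0=I$. It remains to write $v(\xi)=\xi=\sqrt{2\lambda}\,\omega$.
\end{proof}

\appendix
\section{A plane wave test for pseudodifferential operators}\label{app-test}

Fix $\Sigma=\Sigma_\lambda$ and the partition of unity of Section~\ref{sec-symbol}. In a patch $(K,\Pi)$, the function $p_0$ is strictly monotone on each segment in $K$ normal to $\Pi$. Hence the orthogonal projection onto $\Pi$ is a chart on $\Sigma\cap\operatorname{int}K$. The functions $e_y$, $y\in\Pi$, are exactly the plane waves of this chart.

\begin{lem}\label{lem-test}
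Let $A$ be a bounded operator on $L^2(\Sigma)$. Suppose that for all $\chi$ and $N$ there are $\sigma_N,\sigma_N'\in S^{+0}$, supported in $\xi\in\supp\chi$, such that
\[
\int_\Pi\jap{y}^{2N-d}\Bigl(\norm{A(e_y\chi)-e_y\sigma_N}_\lambda^2+\norm{A^*(e_y\chi)-e_y\sigma_N'}_\lambda^2\Bigr)dy<\infty.
\]
Then $A\chi$ is a pseudodifferential operator, with symbol $s_\chi=\overline{e_y}\,A(e_y\chi)$ in the above chart. For each $k$, all derivatives of $s_\chi-\sigma_N$ of order at most $k$ are $O(\jap{y}^{-k-1})$ on $\Pi\times\Sigma$ when $N$ is large enough.
\end{lem}

\begin{proof}
We first show that $A$ is continuous on $C^\infty(\Sigma)$. For smooth $f$,
\[
(e_y\chi,Af)_\lambda=(e_y\sigma_N',f)_\lambda+(A^*(e_y\chi)-e_y\sigma_N',f)_\lambda.
\]
The left side is the Fourier transform, in the chart, of $\chi Af$ times a smooth positive density. The first term on the right is $O(\jap{y}^{-N}\norm{f}_{C^{N+1}})$ by integration by parts. The second is controlled by the hypothesis on $A^*$. Thus
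\[
\norm{\chi Af}_{H^{N-d/2}}\leq C\norm{f}_{C^{N+1}}
\]
for all $N$ and $\chi$, which proves the continuity.

The map $y\mapsto e_y\chi$ is smooth with values in $C^\infty(\Sigma)$, and each seminorm of each of its derivatives grows polynomially. Therefore $s_\chi$ is smooth on $\Pi\times\Sigma$, and each of its derivatives is polynomially bounded. Put
\[
F=s_\chi-\sigma_N,\qquad Q=\{y'\in\Pi\mid|y'-y|<1\}\times\Sigma,\qquad j=k+d.
\]
Then $\norm{F}_{H^{2j}(Q)}\leq C_N\jap{y}^{m}$, where $m$ depends on $k$ but not on $N$. The hypothesis on $A$ gives $\norm{F}_{L^2(Q)}\leq C_N\jap{y}^{d/2-N}$. By Sobolev embedding and interpolation,
\[
\norm{F}_{C^k(Q)}\leq C\norm{F}_{L^2(Q)}^{1/2}\norm{F}_{H^{2j}(Q)}^{1/2}\leq C_N\jap{y}^{(m+d/2-N)/2}.
\]
For large $N$ this is the stated bound. It follows that $s_\chi\in S^{+0}$, and that $s_\chi$ is rapidly decreasing in $y$, with all derivatives, for $\xi\notin\supp\chi$.

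Finally, choose $\chi_1\in C_0^\infty(\operatorname{int}K)$ equal to $1$ near $\supp\chi$. For smooth $f$, Fourier inversion in the chart gives $\chi f=\int_\Pi e_y\chi\,\tilde f(y)\,dy$, where $\tilde f$ is the suitably normalized Fourier transform of $\chi_1f$. Hence
\[
A(\chi f)(\xi)=\int_\Pi e^{-iy\cdot\xi}s_\chi(y,\xi)\,\tilde f(y)\,dy.
\]
Thus $\chi_1A\chi$ is a pseudodifferential operator with symbol $s_\chi$ modulo $S^{-\infty}$, and $(1-\chi_1)A\chi$ has a smooth kernel.
\end{proof}

\end{document}
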